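\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}

\title{Packing Convex Bodies by Flips and Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schramm's theorem that convex sets, prescribed up to
homothety or by shape fields, can be packed in a Jordan domain with the contacts
of a given triangulation. The contact equations have a Brouwer degree. Its parity
does not change when an edge is flipped, and it is odd for a chain of disks in a
triangle. No uniqueness or rigidity theorem for packings is used, and the Circle
Packing Theorem is not assumed. A similar deformation gives the accompanying
uniformization theorem for finitely connected domains.
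\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Packing Theorems}
The \emph{nerve} of a finite family of sets is the graph that records which of
them meet. According to the Circle Packing Theorem of Koebe, Andreev and
Thurston, every planar graph is the nerve of a packing of disks. Schramm
\cite{Sch1} discovered that each disk may be replaced by a smooth convex body of
any prescribed shape, and that the packing can be fitted into any Jordan domain.
Our purpose is to give a simple proof of his theorem in its most general form.

By a \emph{trilateral} we mean a closed Jordan domain $D\subset\mathbb C$ whose
boundary is cut by three points, the \emph{corners}, into closed arcs
$P_a,P_b,P_c$, the \emph{sides}. A \emph{shape field} on $D$ assigns to each
$p\in D$ a compact convex set $\F(p)$ with more than one point, continuously in
the Hausdorff metric. A \emph{homothety} is a map $z\mapsto rz+w$ with $r>0$.

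\begin{stmt}{6.2 Convex Packing Theorem}
Let $T$ be a triangulation of the sphere with vertex set $V$, let $abc$ be one of
its faces, and put $J=V\setminus\{a,b,c\}$. Let $D$ be a trilateral, and let
$\F_v$, $v\in J$, be shape fields on $D$. Then there are sets $Q_v\subset D$,
$v\in V$, with $Q_a=P_a$, $Q_b=P_b$, $Q_c=P_c$, such that
\begin{enumerate}
\item each $Q_v$, $v\in J$, is a point or is homothetic to $\F_v(p)$ for some
$p\in\partial Q_v$;
\item none of the sets meets the interior of another;
\item $Q_u$ meets $Q_v$ whenever $uv$ is an edge of $T$.
\end{enumerate}
Suppose moreover that all the $\F_v(p)$ are smooth convex bodies, that the sides
of $D$ are smooth, and that its three angles are less than $\pi$. Then no $Q_v$
is a point, no three of the sets have a common point, and the nerve is exactly
$T$.
\end{stmt}

This is Theorem 8.5 of \cite{Sch1}, and constant fields give Theorem 8.3 there.
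Schramm obtains both from an abstract Monster Packing Theorem, which concerns
configurations grown along a depth-first-search tree of $T$. We bypass that
device and do not reprove it. He later found three more approaches to such
packings. One rests on a uniqueness theorem and invariance of domain
\cite{Sch2}, one is differentiable \cite{Sch3}, and one takes limits of conformal
uniformizations \cite{Sch4}. They reach some nonconvex shapes as well; see the
survey \cite{Ro}.

Two works are closer to ours. Connelly and Gortler \cite{C-G} prove the Circle
Packing Theorem by flipping edges, realizing each flip by a flow of disks which
they construct from infinitesimal rigidity. In \cite{SP}, Brouwer degree is used
to continue a circle packing of a rectangle to a packing of other shapes; the
degree is found from the existence, uniqueness and infinitesimal rigidity of the
circle packing. The new observation here is the Flip Lemma 6.1: the degree can be
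carried across a flip by continuity and compactness alone. With it, the only
derivative we ever need to examine is one $3\times3$ matrix.

\subsection*{Conformal Mappings}
The main application in \cite{Sch1} (Theorems 9.1 and 9.6) extends a theorem of
Courant, Manel and Shiffman \cite{C-M-S} on conformal maps onto domains with
convex holes. It is proved there by a limit of fine packings. We show that our
deformation also yields it directly, starting from the parallel slit theorem.
This is a form of the classical continuity method, and for holes of arbitrary
shape one has the results of \cite{Br}, \cite{Ha}, \cite{Sch4}. The
quasiconformal variant \cite[Theorem 9.5]{Sch1} is not treated.

\subsection*{Organization of the paper}
Section 2 fixes the notation and lists the textbook facts we use. Section 3
describes the plan and settles the simplest case. Sections 4 and 5 contain the
combinatorial and the geometric preparation, and the theorem is proved in
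Section 6. Section 7, on conformal maps, is not needed for the packing theorem.

\subsection*{Acknowledgements}
The plan of flipping to a triangulation that can be packed by hand is taken from
\cite{C-G}, where the content of Lemma 4.2 also appears. Lemma 4.1 is Wagner's
\cite{Wa}. Schramm attributes to Richard Schwartz both the argument against
shrinking in Lemma 5.1 and the idea of letting a boundary point select the shape.
Proofs of these lemmas are included.

\section{Basic Definitions and Tools}

Graphs have no loops or multiple edges, and a triangulation is identified with
its graph. We fix $V$ and $a,b,c$, and put $n=|J|$. The case $n=0$ is trivial, so
let $n\ge1$. Triangulations of $V$ are understood to have $abc$ as a face. A
\emph{pair} is a two-element subset of $V$ other than $ab,bc,ca$. The letters
$e,f$ always denote pairs, and $e\in G$ means that $e$ is an edge of the graph
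$G$. By Euler's formula a triangulation contains exactly $3n$ pairs. We recall
from \cite[Ch.~4]{Di} that a triangulation is a maximal planar graph, that it is
3-connected if it has at least four vertices, and that the embedding of a
3-connected planar graph in the sphere is unique up to homeomorphism (Whitney).

A \emph{packing} in a trilateral $D$ is a family $Q=(Q_v:v\in V)$ in which
$Q_a,Q_b,Q_c$ are the sides, the other members are nonempty compact convex subsets
of $D$, and no member meets the interior of another. It \emph{conforms} to a graph
$G$ on $V$ if its nerve contains $G$. A \emph{smooth body} is a compact convex set
with nonempty interior and a tangent at each boundary point. A trilateral is
\emph{smooth} if its sides have a tangent everywhere (one-sided at the corners) and
its angles are less than $\pi$. Convergence of compact sets refers to the Hausdorff
metric.

For a compact convex set $A$ and a compact set $S$, define the \emph{gap}
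\[
d(A,S)=\min_{p\in S}\ \max_{|\nu|=1}\ \min_{q\in A}\ \langle p-q,\nu\rangle .
\]
It is continuous in $A$ and $S$. The quantity minimized over $p$ is the distance
from $p$ to $\partial A$, taken with a minus sign in the interior of $A$. So
$d(A,S)\ge0$ if and only if $S$ misses the interior of $A$, and $d(A,S)>0$ if and
only if $S$ misses $A$. Write each pair once and for all as $e=uv$ with $u\in J$,
and set $d_e=d(Q_u,Q_v)$.

A continuous map $\Phi$ from an open subset of $\R^N$ to $\R^N$, with compact zero
set, has a Brouwer degree at $0$. We take it modulo $2$, so that the order of the
coordinates is immaterial. It has the following properties \cite[Ch.~1, 2]{Ll}.
\begin{enumerate}
\item[(D1)] The degree depends only on $\Phi$ near its zero set, vanishes if there
are no zeros, and is additive when the zero set is split into two disjoint compact
parts.
\item[(D2)] If $\Phi(t,x)$ is continuous on a relatively open subset of
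$[\alpha,\beta]\times\R^N$ and has compact zero set, then the degree of
$\Phi(t,\cdot)$ does not depend on $t\in[\alpha,\beta]$.
\item[(D3)] If $\Phi$ has just one zero, and is $C^1$ near it with invertible
derivative, then the degree is $1$.
\end{enumerate}

\section{An Outline, and the Simplest Case}

A homothetic copy of a given shape depends on three parameters. Thus we have $3n$
unknowns, and $T$ imposes the $3n$ equations $d_e=0$, $e\in T$. We count the
solutions modulo $2$, in the sense of degree. The count will survive a deformation
of the shapes and of the domain, because smooth bodies in a packing conforming to
$T$ cannot shrink to points.

Now drop the equation of one edge, which leaves a quadrilateral face. One expects
the solutions to form curves, each end of which is a packing where one of the two
diagonals has become a contact. The two triangulations should therefore have
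equally many packings modulo $2$. The Flip Lemma proves the corresponding statement
about degrees without any analysis of the solution set. It then suffices to count
in a single case, which we do now.

\begin{stmt}{3.1 Definition}\upshape
A triangulation is a \emph{fan} if $J$ can be listed as $v_1,\dots,v_n$ so that its
pairs are $v_ia$, $v_ib$ and $v_iv_{i-1}$ for $1\le i\le n$, where $v_0=c$.
\end{stmt}

\begin{stmt}{3.2 Proposition}
Let $T$ be a fan and $\Delta$ an equilateral triangle. Exactly one packing of disks
of positive radii in $\Delta$ conforms to $T$. Near it, $(d_e)_{e\in T}$ is a $C^1$
function of the centers and radii, with invertible derivative.
\end{stmt}

\begin{proof}
Let $w_i,r_i$ be the center and radius of the disk of $v_i$. This disk touches
$P_a$ and $P_b$, so $w_i$ lies on the bisector of their angle, at distance $2r_i$
from the corner. Two such disks touch exactly when one radius is three times the
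other. The first disk is the incircle, which is the largest, and no two disks
coincide. Hence $r_i=3^{1-i}r_1$. These disks do form a packing conforming to $T$.

Near this packing, the gap between the $i$th disk and a side that it touches is the
distance from $w_i$ to the line of that side minus $r_i$. The gap between
consecutive disks is $|w_i-w_{i-1}|-r_i-r_{i-1}$. Group the equations in the
triples $v_ia,\ v_ib,\ v_iv_{i-1}$. The derivative is then block triangular, and
every diagonal block has the rows $(\nu_a,-1)$, $(\nu_b,-1)$, $(\nu_c,-1)$, where
$\nu_a,\nu_b,\nu_c$ are the inner unit normals of $\Delta$. These three points are
not collinear, so the block is invertible.
\end{proof}

\section{Flips}

The two faces at a pair $e\in T$ form a quadrilateral. If its other diagonal $e'$
is not already an edge, then replacing $e$ by $e'$ gives a triangulation $T'$, which
still has the face $abc$. This operation is a \emph{flip}.

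\begin{stmt}{4.1 Fan Lemma}
Every triangulation can be turned into a fan by flips.
\end{stmt}

\begin{proof}
Let $a=u_0,u_1,\dots,u_k,u_{k+1}=b$ be the neighbors of $c$ in cyclic order. If
$k\ge2$, then $u_0u_2$ and $u_1u_3$ are not both edges, for the cycle $cu_0u_2$
would separate $u_1$ from $u_3$. So $cu_1$ or $cu_2$ can be flipped, and this lowers
$k$. When $k=1$, put $v_1=u_1$. Deleting $c$ leaves a triangulation with the face
$abv_1$. If it has further vertices, apply induction with $v_1$ in the role of $c$.
The flips so obtained preserve the face $abv_1$, and hence can be made with $c$ in
place.
\end{proof}

\begin{stmt}{4.2 Quadrilateral Lemma}
Let $T'$ be obtained from $T$ by flipping $e$ to $e'$, and let $G=T-e=T'-e'$. Then
$G$ is 3-connected, and $T,T'$ are the only planar graphs on $V$ that properly
contain $G$.
\end{stmt}

\begin{proof}
Suppose that $G-S$ is disconnected, where $S\subset V$ and $|S|\le2$. As $T-S$ is
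connected, the ends of $e$ lie in different components of $G-S$. Each end of $e'$
is adjacent to both of them, and so belongs to $S$. But then $T'-S=G-S$ is
disconnected, which is impossible. By Whitney's theorem, in every embedding of $G$
the faces are now the same triangles and one quadrilateral. A further edge must be a
diagonal of the quadrilateral, and there is room for only one.
\end{proof}

\section{The Deformation}

The following lemma is what keeps the deformation from collapsing.

\begin{stmt}{5.1 Nondegeneracy Lemma}
Let $Q$ be a packing in a smooth trilateral $D$, conforming to a 3-connected graph
$G$ on $V$. Suppose that each $Q_v$, $v\in J$, is a point or a smooth body. Then no
member is a point, no three members have a common point, and the nerve is planar.
\end{stmt}

\begin{proof}
A smooth body has area density at least $1/2$ at each of its points. The density of
$D$ is $1$ at an interior point, $1/2$ at a point on just one side, and less than
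$1/2$ at a corner. Such points therefore lie in at most two, one and zero of the
bodies, respectively. In every case, at most two members of $Q$ that are not points
contain a given point.

Suppose that $W=\{v:Q_v=\{p\}\}$ is nonempty for some $p$. If $u\notin W$ is adjacent
to $W$ in $G$, then $Q_u$ contains $p$ and is not a point. So there are at most two
such vertices $u$. They separate $W$ from one of $a,b,c$, contrary to
3-connectivity. This proves the first two assertions.

For each pair in the nerve choose a common point of its two sets. The chosen points
are distinct, and none is a corner. In each body, join an interior point by segments
to the chosen points on its boundary. These segments and $\partial D$ form a plane
graph. On each side contract a subarc which contains the chosen points of that side
and avoids the corners. The result is a drawing of the nerve.
\end{proof}

Now take the data of Theorem 6.2. We may assume that $0\in\partial\F_v(p)$ for all
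$v$ and $p$. Indeed, these sets are uniformly bounded, so some point $z$ lies outside
all of them. The point of $\F_v(p)$ nearest to $z$ is a boundary point depending
continuously on $p$, and we translate it to $0$.

By the theorems of Riemann and Carath\'eodory, there is a homeomorphism $\phi$ from a
closed equilateral triangle $\Delta$ centered at $0$ onto $D$, which is conformal in
the interior and takes corners to corners. After translating $D$, and rotating and
scaling $\Delta$, we have $\phi(0)=0$ and $\phi'(0)=1$. Put
\[
\phi_0(w)=w,\qquad \phi_t(w)=\phi(tw)/t\quad(0<t\le1),\qquad D_t=\phi_t(\Delta).
\]
Then $\phi_t(w)$ is continuous on $[0,1]\times\Delta$, and the trilaterals $D_t$,
with their labelled sides, move continuously from $\Delta$ to $D$. For $t<1$ the map
$\phi_t$ is conformal on a neighborhood of $\Delta$, so $D_t$ is smooth, with angles
$\pi/3$.

Let $\overline X=(\Delta\times[0,\infty))^J\subset\R^{3n}$, let $X$ be its interior,
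and let $B$ be the closed unit disk. For $t\in[0,1]$ and
$x=(w_v,r_v)_{v\in J}\in\overline X$, let $Q(t,x)$ consist of the sides of $D_t$ and
the sets
\[
Q_v(t,x)=\phi_t(w_v)+r_v\bigl[(1-t)B+t\,\F_v(\phi(w_v))\bigr],\qquad v\in J.
\tag{5.1}
\]
These sets, and hence the gaps $d_e(t,x)$, are continuous in $(t,x)$. For $t<1$ the
Minkowski sum in brackets is a convex union of disks of radius $1-t$, one of them
centered at $0$. It is thus a smooth body with $0$ in its interior.

For $t<1$ and $x\in X$, we claim that
\[
Q(t,x)\text{ is a packing in }D_t\iff d_e(t,x)\ge0\text{ for all pairs }e.
\tag{5.2}
\]
Necessity is clear. Conversely, the inequalities say that the interiors of the bodies
miss each other and $\partial D_t$. The interior of $Q_v$ contains the point
$\phi_t(w_v)$ of $D_t$, so $Q_v\subset D_t$. The pairs in the nerve of such a packing
are those with $d_e=0$.

For a graph $G$ on $V$, define
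\[
Z_G=\{(t,x)\in[0,1]\times\overline X:\ Q(t,x)\text{ is a packing in $D_t$ conforming
to }G\}.
\]

\begin{stmt}{5.2 Compactness Lemma}
The set $Z_G$ is compact. If $G$ is 3-connected, $(t,x)\in Z_G$ and $t<1$, then
$x\in X$ and the nerve of $Q(t,x)$ is planar.
\end{stmt}

\begin{proof}
Lying in $D_t$, meeting another set, and missing the interior of a convex set are all
closed conditions. The $r_v$ are bounded on $Z_G$, since the $D_t$ are uniformly
bounded and the diameters of the sets in brackets in (5.1) have a positive lower
bound. So $Z_G$ is compact. Under the further assumptions Lemma 5.1 applies. The nerve
is planar and $r_v>0$. Then $\phi_t(w_v)$ is interior to $Q_v\subset D_t$, so $w_v$
is interior to $\Delta$.
\end{proof}

\section{Packing Convex Bodies}

For a triangulation $T$, consider the map $\Phi_T=(d_e)_{e\in T}$, with values in
$\R^{3n}$, on the relatively open set
\[
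\{(t,x)\in[0,1)\times X:\ d_f(t,x)>0\text{ for all pairs }f\notin T\}.
\]
By (5.2), its zeros are the parameters of the packings with nerve $T$. A planar graph
on $V$ containing $T$ equals $T$, so by Lemma 5.2 these zeros are precisely the points
of $Z_T$ with $t<1$. For each $\tau<1$, those with $t\le\tau$ form a compact set. By
(D2) the degree of $\Phi_T(t,\cdot)$ is the same for all $t<1$. We denote it by
$\deg T\in\mathbb Z/2$.

\begin{stmt}{6.1 Flip Lemma}
If $T'$ is obtained from $T$ by a flip, then $\deg T=\deg T'$.
\end{stmt}

\begin{proof}
Fix $t=0$ and omit it from the notation. Let $G=T-e=T'-e'$. By Lemmas 4.2 and 5.2,
$Z_G$ is a compact subset of $X$. For $s\ge0$ define $\Psi_s:X\to\R^{3n}$ by
\[
\Psi_s=\bigl((d_f)_{f\in G},\ m-s\bigr),\qquad\text{where}\quad m=\min_{f\notin G}d_f .
\]
By (5.2), $\Psi_s(x)=0$ if and only if $x\in Z_G$ and $m(x)=s$. So the zeros $(s,x)$
form a compact set, and there are none for large $s$. By (D1) and (D2), $\Psi_0$ has
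degree $0$.

The zeros of $\Psi_0$ are the points of $Z_G$ whose nerve properly contains $G$. This
nerve is planar, so by Lemma 4.2 the zero set is the disjoint union of $Z_T$ and
$Z_{T'}$. On $Z_T$ we have $d_e=0$, while the other gaps in the definition of $m$ are
positive. Hence $m=d_e$ and $\Psi_0=\Phi_T$ near $Z_T$. Likewise $\Psi_0=\Phi_{T'}$
near $Z_{T'}$. Now (D1) gives $\deg T+\deg T'=0$.
\end{proof}

\begin{stmt}{6.2 Convex Packing Theorem}
For any triangulation $T$, trilateral $D$ and shape fields $\F_v$ on $D$, there is a
packing in $D$ conforming to $T$ in which each $Q_v$, $v\in J$, is a point or is
homothetic to $\F_v(p)$ for some $p\in\partial Q_v$. If $D$ is smooth and all the
$\F_v(p)$ are smooth bodies, then no member is a point, no three members have a common
point, and the nerve is $T$.
\end{stmt}

\begin{proof}
At $t=0$ the domain is $\Delta$, and $Q_v$ is the disk with center $w_v$ and radius
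$r_v$. So a fan has degree $1$, by Proposition 3.2 and (D3). By Lemmas 4.1 and 6.1,
$\deg T=1$. Thus $Z_T$ contains a point $(t,x)$ for every $t<1$, and, being compact,
it contains one with $t=1$. This is a packing in $D$ conforming to $T$, with
\[
Q_v=p_v+r_v\F_v(p_v),\qquad p_v=\phi(w_v).
\]
If $r_v=0$, then $Q_v$ is a point. Otherwise $Q_v$ is homothetic to $\F_v(p_v)$, and
$p_v\in\partial Q_v$ because $0\in\partial\F_v(p_v)$. The last assertion follows from
Lemma 5.1, as $T$ is 3-connected and maximal planar.
\end{proof}

\section{Application to Conformal Mappings of Multiply Connected Domains}

\begin{stmt}{7.1 Theorem}
Let $H,H'$ be bounded simply connected domains. Let $F_1,\dots,F_n$ be disjoint compact
connected subsets of $H$, none of them a point, with $H\setminus\bigcup F_j$ connected.
Let $\F_1,\dots,\F_n$ be shape fields on $\overline{H'}$. Then there are disjoint sets
$F_j'\subset H'$, each homothetic to $\F_j(p)$ for some $p\in\partial F_j'$, and a
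conformal map of $H\setminus\bigcup F_j$ onto $H'\setminus\bigcup F'_j$ under which
$F_j$ corresponds to $F_j'$. If $H,H'$ are Jordan domains, the map can be chosen to take
three given points of $\partial H$ to three given points of $\partial H'$, both triples
being in counterclockwise order.
\end{stmt}

Let $\HH$ be the upper half-plane. A \emph{system} is an $n$-tuple $K=(K_j)$ of disjoint
compact connected subsets of $\HH$, none a point, whose union does not separate $\HH$.
Let $\Omega(K)$ be the sphere minus the $K_j$ and their reflections in $\R$. An
\emph{equivalence} from $K$ to $L$ is a conformal map of $\Omega(K)$ onto $\Omega(L)$
that fixes $0,1,\infty$, commutes with complex conjugation, and makes each $K_j$
correspond to $L_j$. We use two classical facts.
\begin{enumerate}
\item[(C1)] A finitely connected domain containing $\infty$ has exactly one conformal
map of the form $z+O(1/z)$ onto a domain whose complementary components are horizontal
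segments or points \cite[Ch.~V]{Go}.
\item[(C2)] Let $f_k$ be univalent maps fixing $0,1,\infty$, whose domains eventually
contain each compact subset of a domain $\Omega\ni0,1,\infty$. Then a subsequence
converges locally uniformly in $\Omega$, in the spherical metric, to a univalent map
\cite[II.5]{L-V}.
\end{enumerate}
A univalent map on $\Omega(K)$ that fixes $0,1,\infty$ and commutes with conjugation
preserves the extended real line and its two sides. It is therefore an equivalence onto
some system: no hole becomes a point, since an isolated singularity of the inverse would
be removable. The map in (C1) for $\Omega(K)$ commutes with conjugation, by uniqueness,
and after a real homothety it fixes $0$ and $1$. It follows from (C1) that $K$ is
equivalent to exactly one system of horizontal segments. Let $\sigma(K)\in\R^{3n}$ list
their midpoints and half-lengths. Then $K$ and $L$ are equivalent if and only if
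$\sigma(K)=\sigma(L)$.

\begin{stmt}{7.2 Limit Lemma}
Let systems $K^k$ converge to a system $K$, and let $L^k$ be equivalent to $K^k$. Along
a subsequence, each $L^k_j$ converges to a compact set $L_j\subset\HH$. If no $L_j$
separates $\HH$, then $L=(L_j)$ is a system equivalent to $K$.
\end{stmt}

\begin{proof}
Let $f_k$ be the equivalences from $K^k$ to $L^k$. By (C2) we may assume that they
converge to an equivalence $f$ from $K$ to a system $E$, and that $L_j^k\to L_j$ in the
sphere. If a Jordan curve $\gamma$ closely surrounds $K_j$, then $f_k(\gamma)$ surrounds
$L^k_j$ for large $k$. Letting $k\to\infty$ and then shrinking $\gamma$, we get
$L_j\subset E_j\subset\HH$.

If none of the disjoint compact sets $L_j$ separates $\HH$, neither does their union.
Then $\Omega(L)$ is a domain containing $\Omega(E)$. By (C2), a subsequence of
$f_k^{-1}$ converges on $\Omega(L)$ to a univalent map $g$ extending $f^{-1}$. By
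Hurwitz's theorem $g$ omits the $K_j$ and their reflections, so
$g(\Omega(L))\subset\Omega(K)=g(\Omega(E))$. As $g$ is injective, $L=E$.
\end{proof}

Taking the $L^k$ to be systems of horizontal segments, we see that $\sigma$ is
continuous.

\begin{proof}[Proof of Theorem 7.1]
Map $H$ conformally onto $\HH$, so that $F=(F_j)$ becomes a system, and take a conformal
map $\phi$ of $\HH$ onto $H'$. In the Jordan case let the marked points correspond to
$0,1,\infty$ under both maps. Applying a similarity to $H'$ and to the shapes, we may
assume that $\phi(i)=i$ and $\phi'(i)=1$. As in Section 5, we may also assume that
$0\in\partial\F_j(p)$. The maps
\[
\phi_0(w)=w,\qquad \phi_t(w)=i+\frac{\phi(i+t(w-i))-i}{t}\quad(0<t\le1)
\]
are univalent on $\HH$ and depend continuously on $t$. For
$x=(w_j,r_j)\in(\HH\times(0,\infty))^n$ put
\[
Q_j(t,x)=\phi_t(w_j)+r_j\bigl[(1-t)I+t\,\F_j(\phi(w_j))\bigr],\qquad I=[-1,1].
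\]
The points $(t,x)$ for which these sets are disjoint and lie in $\phi_t(\HH)$ form a
relatively open subset $U$ of $[0,1]\times\R^{3n}$. On $U$, the sets
$K_j(t,x)=\phi_t^{-1}(Q_j(t,x))$ form a system $K(t,x)$ that varies continuously. Define
\[
\Phi(t,x)=\sigma(K(t,x))-\sigma(F).
\]
Then $\Phi(0,x)=x-\sigma(F)$ has degree $1$.

To see that the zero set of $\Phi$ is compact, take zeros $(t_k,x^k)$ with $t_k\to t$.
By Lemma 7.2 with $K^k=F$, we may assume that $K_j(t_k,x^k)\to L_j\subset\HH$, and so
$Q_j(t_k,x^k)\to\phi_t(L_j)$. In particular the $r_j^k$ are bounded. Also
$w_j^k\in K_j(t_k,x^k)$. Hence a subsequence of $x^k$ converges to some $x$ with
$w_j\in\HH$ and $r_j\ge0$. The set $\phi_t(L_j)=Q_j(t,x)$ is convex, so $L_j$ does not
separate $\HH$. By the lemma, $L$ is a system equivalent to $F$. This means that
$r_j>0$, that $(t,x)\in U$, and that $\Phi(t,x)=0$.

By (D2) and (D1) there is a zero $(1,x)$. The equivalence from $F$ to $K(1,x)$, followed
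by $\phi$, is the required map, with $F_j'=Q_j(1,x)$.
\end{proof}

\begin{thebibliography}{C-M-S}

\bibitem[Br]{Br} M. Brandt, \emph{Ein Abbildungssatz f\"ur endlich-vielfach
zusammenh\"angende Gebiete}, Bull. Soc. Sci. Lettres \L\'od\'z \textbf{30} (1980).

\bibitem[C-G]{C-G} R. Connelly and S. J. Gortler, \emph{Packing disks by flipping and
flowing}, Discrete Comput. Geom. \textbf{66} (2021); arXiv:1910.02327.

\bibitem[C-M-S]{C-M-S} R. Courant, B. Manel and M. Shiffman, \emph{A general theorem on
conformal mapping of multiply connected domains}, Proc. Nat. Acad. Sci. USA \textbf{26}
(1940), 503--507.

\bibitem[Di]{Di} R. Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem[Go]{Go} G. M. Goluzin, \emph{Geometric Theory of Functions of a Complex
Variable}, Amer. Math. Soc., 1969.

\bibitem[Ha]{Ha} A. N. Harrington, \emph{Conformal mappings onto domains with arbitrarily
specified boundary shapes}, J. Analyse Math. \textbf{41} (1982), 39--53.

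\bibitem[L-V]{L-V} O. Lehto and K. I. Virtanen, \emph{Quasiconformal Mappings in the
Plane}, 2nd ed., Springer, 1973.

\bibitem[Ll]{Ll} N. G. Lloyd, \emph{Degree Theory}, Cambridge Univ. Press, 1978.

\bibitem[Ro]{Ro} S. Rohde, \emph{Oded Schramm: from circle packing to SLE}, Ann. Probab.
\textbf{39} (2011); arXiv:1007.2007.

\bibitem[Sch1]{Sch1} O. Schramm, \emph{Combinatorically prescribed packings and
applications to conformal and quasiconformal maps}, arXiv:0709.0710 (edited version of a
Princeton Ph.D. thesis, 1990).

\bibitem[Sch2]{Sch2} O. Schramm, \emph{Existence and uniqueness of packings with
specified combinatorics}, Israel J. Math. \textbf{73} (1991), 321--341.

\bibitem[Sch3]{Sch3} O. Schramm, \emph{How to cage an egg}, Invent. Math. \textbf{107}
(1992), 543--560.

\bibitem[Sch4]{Sch4} O. Schramm, \emph{Conformal uniformization and packings}, Israel J.
Math. \textbf{93} (1996), 399--428.

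\bibitem[SP]{SP} \emph{Site percolation, random walk and isoperimetric dimension on planar
triangulations}, preprint (2026), arXiv:2612.22187.

\bibitem[Wa]{Wa} K. Wagner, \emph{Bemerkungen zum Vierfarbenproblem}, Jahresber. Deutsch.
Math.-Verein. \textbf{46} (1936), 26--32.

\end{thebibliography}

\end{document}
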